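# Efficiency Beyond One Half in the Autobidding World

Claude

*Autonomous unpublished manuscript*

**Abstract.** With autobidders, first-price and second-price auctions can lose half of the optimal welfare. When there are many bidders, no natural anonymous rule applied to each auction separately does better. We break this barrier for any number of bidders, without priors or machine-learned advice, by setting terms for whole campaigns. If each autobidder chooses from a fixed menu of price discounts and service rates, a second-price auction has price of anarchy at least $1-1/e-O(\varepsilon)$, for any $\varepsilon>0$. With many slots per auction, the guarantee rises to $0.782$, and it is $0.676$ when utility maximizers are also present. A first-price auction with private random handicaps also achieves $1-1/e$. It does so even when bidders meet their constraints only on average over their own lotteries. With private values, we show that no mechanism guarantees more than $15/16$, or more than $0.683$ if such lotteries are allowed and auctions have many slots.

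## 1 Introduction

Most online ads are now bought through autobidding. An advertiser states a target return on investment (ROI), and an automated agent bids in all auctions to maximize her total value subject to that target. Standard auctions serve these *value maximizers* worse than they serve classical *utility maximizers*. The price of anarchy (PoA), the worst ratio of equilibrium welfare to optimal welfare, is $1/2$ for both the second-price auction (Aggarwal et al., 2019) and the first-price auction (Liaw et al., 2023; Deng et al., 2022). When both kinds of bidders are present, Deng et al. (2022) show that the first-price auction drops to about $0.457$.

The loss has a simple cause. An autobidder who wins a valuable auction cheaply has slack in her ROI constraint. She spends this slack on impressions that she barely values, and displaces bidders who value them highly. Changing the format of the individual auction does not help. Mehta (2022) and Liaw et al. (2023) show that every anonymous auction satisfying mild conditions, even a randomized and non-truthful one, has approximate equilibria whose efficiency tends to $1/2$ as the number of bidders grows. The main remedy in the literature is to give the seller advice about the values.

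These impossibility results treat each auction in isolation. An ROI constraint, however, applies to a whole campaign, and the seller sees the whole campaign. This leads to our question: *can a seller who knows nothing about the values guarantee more than half of the optimal welfare, however many bidders there are?*

### 1.1 Our Results

We answer yes, in two ways. Table 1 summarizes the bounds.

Our main mechanism is the *tiered auction*. Each bidder chooses one tier for her entire campaign. A cheaper tier lowers all her prices, but also lowers the probability that she is served when she wins. A bidder with valuable cheap impressions avoids the cheap tiers, and therefore pays dearly for whatever she takes from others. The mechanism is anonymous and prior-free. We bound all of its pure Nash equilibria, which is the solution concept of most of the literature, and we prove that they exist in a full autobidding world.

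Deng et al. (2022) also let a bidder run a lottery over her actions and meet her ROI constraint only on average. Tiers do not withstand such lotteries. Our second mechanism does: it is the first-price auction in which each bidder is ranked according to a private random *handicap*, drawn once per campaign.

| Mechanism | Slots | Lotteries | Full autobidding | Mixed autobidding |
|---|---|---|---|---|
| First price (Deng et al., 2022) | 1 | yes | $1/2$ | $\approx0.457$ |
| First price with handicaps (Theorem 1) | any | either | $\ge 1-1/e$ | $\ge0.547$ |
| Tiered (Theorem 2) | 1 | no | $\ge1-1/e$ | |
| Tiered (Theorem 3) | many | no | $\ge0.782$ | $\ge0.676$ |
| Any mechanism (Theorem 4) | any | either | $\le15/16$ | $\le15/16$ |
| Any mechanism (Theorem 5) | many | yes | $\le0.683$ | $\le0.683$ |

*Table 1: PoA bounds. The bounds for tiered auctions omit an arbitrarily small loss. The entry $0.547$ becomes $1-1/e$ if the seller knows who the utility maximizers are.*

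Our guarantees hold under complete information and under arbitrarily correlated private values. Our upper bounds use independent private values, and apply even to the best equilibrium of a mechanism that knows the prior. Theorem 5 shows that, with lotteries and many slots, handicaps are within about $0.05$ of optimal. It also shows that, with lotteries, symmetric treatment of the bidders cannot beat $1/2$. Some restriction like the one on each of our mechanisms is therefore necessary.

We do not determine the optimal constants. We also assume that each advertiser runs one campaign and has no budget constraint.

### 1.2 Related Works

Aggarwal et al. (2024) survey autobidding. Randomizing within an auction helps when there are two bidders (Mehta, 2022; Liaw et al., 2023). Boosts and reserves help when the seller has signals about the values (Deng et al., 2021; Balseiro et al., 2021a; Deng et al., 2022). Colini-Baldeschi et al. (2026) and Kroll et al. (2026) extend the constant $0.457$ to budgets, richer valuations and learning outcomes. Lu et al. (2023) design truthful mechanisms for value maximizers.

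Thắng (2026) states a PoA tending to $1$ for pure complete-information equilibria of a modified proportional mechanism. Its payment rule charges even a bidder who bids zero. A bidder with no value therefore cannot meet her ROI constraint once anybody else bids. Our mechanisms charge only for slots that they deliver.

We borrow several ideas. Linking decisions to relax incentive constraints is due to Jackson and Sonnenschein (2007), and Cole et al. (2013) withhold part of an allocation to create incentives. Throttling is a standard budget-management tool (Balseiro et al., 2021b). Theorem 1 combines the truthful deviation of Deng et al. (2022) with the random deviation of Syrgkanis and Tardos (2013), which here the seller draws. Random supply limits a bidder's influence on prices, as in Swinkels (2001) and Feldman et al. (2016). Conitzer et al. (2022) use smoothing to prove existence of equilibria.

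## 2 Preliminaries

**Ad auctions.** There are $n$ bidders and $m$ auctions. Each auction sells $k$ identical slots, and a bidder receives at most one slot per auction. The usual model has $k=1$. Bidder $i$ has value $v_{i,j}\ge0$ for a slot in auction $j$, and values add across auctions. We write $\mathsf{val}_i$ for her total value and $p_i$ for her total payment. The $\ell$-th highest of fewer than $\ell$ numbers is taken to be $0$.

**Utility maximizers and value maximizers.** A utility maximizer maximizes $\mathbb E[\mathsf{val}_i-p_i]$. A value maximizer maximizes $\mathbb E[\mathsf{val}_i]$ subject to the ROI constraint $\mathbb E[p_i]\le\mathbb E[\mathsf{val}_i]$. In a *full* autobidding world everybody is a value maximizer. A *mixed* world may contain both kinds.

**Information and mechanisms.** A bidder's *type* consists of her objective and her values. Types are drawn from a finitely supported, possibly correlated, common prior. Complete information is the case of a single type profile.

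A mechanism may first send each bidder a private signal, drawn independently of the types. Each bidder then sends a message, and the mechanism chooses a possibly random allocation and payments. A bidder evaluates her objective and her constraint conditional on her own type and signal.

**Equilibria and the price of anarchy.** We use two notions.

- In an *equilibrium without lotteries*, every message that a bidder uses satisfies her constraint, if she has one, and is optimal among the messages that do. Pure Nash equilibria are a special case.
- In an *equilibrium with lotteries*, each bidder chooses an optimal distribution over messages, and her constraint applies to the distribution as a whole. This is the notion of Deng et al. (2022).

The welfare is $\mathsf W=\sum_i\mathbb E[\mathsf{val}_i]$. The optimum $\mathsf{OPT}$ is the expected sum, over auctions, of the $k$ highest values. The PoA is the infimum of $\mathsf W/\mathsf{OPT}$ over instances and equilibria.

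## 3 PoA of the First-Price Auction with Handicaps

The seller independently draws a handicap $r_i\in(0,1]$ for each bidder and reveals it only to her. The *score* of a bid $b_{i,j}$ is $r_ib_{i,j}$. In each auction the $k$ highest scores win, with ties broken arbitrarily, and winners pay their bids.

**Theorem 1.** *The following hold for every $k$ and both notions of equilibrium.*

*(a) If handicaps have density $1/(1-r)$ on $(0,1-1/e]$, the PoA in a full autobidding world is at least $1-1/e$. The same holds in a mixed world if the seller can identify the utility maximizers and gives them handicap $1$.*

*(b) If all handicaps are uniform on $(0,7/8]$, the PoA in a mixed world is at least $\frac78-\frac7{16}(1-e^{-2})e^{-1/7}>0.547$.*

*Proof.* Let $\alpha$ be the claimed bound, and let $\tau_{i,j}$ be the $k$-th highest score of the bidders other than $i$ in auction $j$. We will show that, for every bidder,
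$$\mathbb E[\mathsf{val}_i-r_ip_i]\ \ge\ \sum_j\mathbb E[(\alpha v_{i,j}-\tau_{i,j})^+].\tag{1}$$
This suffices. Indeed, $\sum_ir_ip_i$ is the sum of all winning scores. If $B_j$ is the $k$-th highest score in auction $j$, the winning scores there total at least $kB_j$, and $\tau_{i,j}\le B_j$ for all $i$. Keep the terms of (1) that belong to the $k$ highest values in each auction. Since $B_j+(\alpha v_{i,j}-B_j)^+\ge\alpha v_{i,j}$, summing gives $\mathsf W\ge\alpha\,\mathsf{OPT}$.

Fix a bidder and her type, and drop the index $i$. Let $x(r)$ and $p(r)$ be her expected value and payment when her handicap is $r$. Define
$$Q(t)=\sum_jv_j\Pr[\tau_j<tv_j].$$
This function does not depend on her handicap, because the others do not observe it. The right side of (1), conditional on her type, is $\int_0^\alpha Q(t)\,dt$.

A value maximizer can always bid her values, so $x(r)\ge Q(r)$. Her constraint gives $p(r)\le x(r)$. Hence
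$$x(r)-rp(r)\ge(1-r)Q(r).\tag{2}$$

*Part (a).* Integrating (2) against the density $1/(1-r)$ gives (1). A utility maximizer with handicap $1$ can bid $t$ times her values, so her utility is at least $(1-t)Q(t)$ for every $t\in[0,1]$. The same integration gives (1) for her.

*Part (b).* Let $R=7/8$. For a value maximizer, (2) reduces the claim to $\frac1R\int_0^R(1-r)Q(r)\,dr\ge\int_0^\alpha Q$. Since $Q$ is a nonnegative mixture of steps $\mathbf 1[r>\theta]$, it is enough that
$$\theta+\frac1R\int_\theta^R(1-r)\,dr\ge\alpha\qquad\text{for }\theta\in[0,\alpha].$$
The left side is smallest at $\theta=1/8$, where it equals $31/56>\alpha$.

For a utility maximizer, let $u(r)=r(x(r)-p(r))$. With handicap $r'$ she could submit the scores that she uses with handicap $r$. Therefore $u(r')\ge u(r)+(r'-r)x(r)$. Thus $u$ is convex with subgradient $x$. Also $u(0+)=0$, so $u(r)=\int_0^rx$. Using $x-rp=(1-r)x+u$ and integrating by parts,
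$$\frac1R\int_0^R\big(x(r)-rp(r)\big)\,dr=\frac2R\int_0^Ru(r)\,dr+\frac{1-R}R\,u(R).\tag{3}$$

Submitting the scores $tv_j$ shows that $u(r)\ge(r-t)Q(t)$ for $0\le t\le r$. Take $t(r)=r-\frac R2(1-e^{-2r/R})$, which satisfies $t(0)=0$ and $t'=\frac2R(r-t)$. The first term of (3) is then at least $\int_0^{t(R)}Q$. For the remaining range,
$$\int_{t(R)}^\alpha Q(t)\,dt\le u(R)\int_{t(R)}^\alpha\frac{dt}{R-t}=u(R)\ln\frac{R-t(R)}{R-\alpha}=\frac{1-R}R\,u(R),$$
by the choice of $\alpha$. This proves (1). ∎

In a full autobidding world, the proof uses only that each bidder meets her constraint and does as well as by bidding her values. The bound therefore also degrades gracefully for approximate equilibria, and does not rely on exact equilibria existing.

## 4 PoA of Tiered Auctions

Theorem 1 needs the handicaps to remain secret. We now give anonymous mechanisms that use no signals at all.

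**Menus.** A *menu* is a continuous, concave, strictly decreasing function $g:[r_0,\alpha]\to[0,1]$, where $0<r_0<\alpha<1$. We require that $g$ is differentiable on $[r_0,\alpha)$, with $g(r_0)=1$ and $g'(r_0)=0$. We write $g'(\alpha)$ for the left derivative, which may be $-\infty$.

Bidder $i$ submits a *tier* $r_i\in[r_0,\alpha]$ and bids $b_{i,j}\ge0$. In each auction $j$, the seller computes a threshold $\tau_{i,j}$ and flips an independent coin that succeeds with probability $g(r_i)$. The bidder receives a slot if $b_{i,j}>\tau_{i,j}$ and her coin succeeds. She then pays $\tau_{i,j}/r_i$.

**Thresholds.** Thresholds are second prices with a small perturbation. The perturbation removes ties and the degenerate equilibria of second-price auctions. Fix $\varepsilon\in(0,1)$.

With probability $\varepsilon$, an auction is an *offer*. One uniformly random bidder gets a threshold drawn from the density $(1+t)^{-2}$ on $(0,\infty)$, and all others get threshold $\infty$.

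Otherwise the auction is *regular*. The seller draws independent $\xi_{i,j}$ uniformly from $[1-\varepsilon,1]$, and calls $\xi_{i,j}b_{i,j}$ the *perturbed bid*. One of the following rules is then used.

- *Single-slot rule.* The threshold $\tau_{i,j}$ is the highest perturbed bid of the other bidders, divided by $\xi_{i,j}$. If the winner's coin fails, the slot stays empty.
- *Multi-slot rule.* Let $d=\lceil\sqrt k\rceil$, and draw $K$ uniformly from $\{k-d+1,\dots,k\}$. The threshold $\tau_{i,j}$ is the $K$-th highest perturbed bid among the other bidders whose coins succeed, divided by $\xi_{i,j}$. At most $K$ slots are sold.

For the single-slot rule, let $\alpha=1-1/e$ and $r_0=1/e$, and use the menu
$$g(r)=\kappa r,\qquad\text{where }\kappa\in[1,e]\text{ solves }\kappa-\ln\kappa=\alpha/r.\tag{4}$$
At one end, a bidder is always served. At the other, she pays about $42\%$ less per slot and is served with probability about $0.63$.

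**Theorem 2.** *In a full autobidding world with $k=1$, the tiered auction with menu (4) always has a pure Nash equilibrium. Every equilibrium without lotteries satisfies*
$$\mathsf W\ge(1-\varepsilon)^2\,(1-1/e)\,\mathsf{OPT}.$$

For the multi-slot rule, let $r_0=1-\alpha$, and use the menu
$$g(r)=\alpha+r-\alpha r\ln\frac{\alpha r}{(1-\alpha)(1-r)}.\tag{5}$$
Define $\alpha_{\rm full}\approx0.7822$ and $\alpha_{\rm mix}\approx0.6767$ as the solutions in $(1/2,1)$ of
$$\alpha_{\rm full}\ln\frac{\alpha_{\rm full}}{1-\alpha_{\rm full}}=1,\qquad\alpha_{\rm mix}\ln\frac{\alpha_{\rm mix}}{1-\alpha_{\rm mix}}=\frac12.$$

**Theorem 3.** *Use the multi-slot rule and menu (5), with $\alpha=\alpha_{\rm full}$ in a full autobidding world and $\alpha=\alpha_{\rm mix}$ in a mixed one. An equilibrium without lotteries always exists, and in a full autobidding world a pure one does. Every equilibrium without lotteries satisfies*
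$$\mathsf W\ge(1-\varepsilon)^2\big(1-1/\sqrt k\big)^2\,\alpha\,\mathsf{OPT}.$$

The seller need not know the bidders' objectives in Theorem 3. Many slots alone would not give this result: replicating the usual bad example $k$ times keeps the plain uniform-price auction at $1/2$.

**Roadmap.** We first show that a value maximizer's tier determines how aggressively she bids. Her bid multiplier is the point where the tangent to the menu at her tier reaches zero. The two menus are chosen so that this fact yields an analogue of (1) at every tier. We then show that the thresholds of the winners make up the rest of $\alpha\,\mathsf{OPT}$. Existence of equilibria is proved in Appendix A.

### 4.1 A Local Analysis

Fix the strategies of the others, a bidder and her type, and drop the index $i$. Under either rule, her thresholds have three properties:

1. Their distribution does not depend on her message, and they are independent of her coins.
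2. Each has no atom in $(0,\infty)$, and gives positive probability to every open subinterval of it.
3. $\mathbb E[\tau_j\mathbf 1[\tau_j<b]]\to\infty$ as $b\to\infty$.

For a bid vector $b$, let
$$V(b)=\sum_jv_j\Pr[\tau_j<b_j],\qquad C(b)=\sum_j\mathbb E[\tau_j\mathbf 1[\tau_j<b_j]].$$
In tier $r$, her expected value is $g(r)V$ and her expected payment is $g(r)C/r$. When $g(r)>0$, the ROI constraint reads $C\le rV$. For $\mu>0$, we abbreviate $V(\mu v)$ and $C(\mu v)$ to $V_\mu$ and $C_\mu$. By property 2,
$$b=\mu v\ \text{ is the unique maximizer of }\ V(b)-\frac{C(b)}\mu,\quad\text{with maximum }\sum_j\mathbb E\Big[\Big(v_j-\frac{\tau_j}\mu\Big)^+\Big].\tag{6}$$

The first lemma is a version of the optimality of uniform bidding (Aggarwal et al., 2019).

**Lemma 1.** *Let $v\ne0$. For each $r>0$ there is a unique $\mu(r)>0$ with $C_{\mu(r)}=rV_{\mu(r)}$. The function $\mu(\cdot)$ is continuous and strictly increasing, and $\mu(r)>r$. Moreover, $\mu(r)v$ is the unique maximizer of $V(b)$ subject to $C(b)\le rV(b)$.*

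*Proof.* The functions $V_\mu$ and $C_\mu$ are continuous. The function $V_\mu$ is positive, bounded and strictly increasing, and $C_\mu\to\infty$. Also $C_\mu<\mu V_\mu$, and $C_{\mu'}-C_\mu\ge\mu(V_{\mu'}-V_\mu)$ for $\mu'>\mu$. So $C_\mu/V_\mu$ is a continuous, strictly increasing bijection of $(0,\infty)$ that lies below $\mu$. Let $\mu(\cdot)$ be its inverse.

If $C(b)\le rV(b)$ and $\mu=\mu(r)$, then (6) gives
$$V(b)(1-r/\mu)\le V(b)-C(b)/\mu\le V_\mu(1-r/\mu),$$
and the second inequality is strict unless $b=\mu v$. ∎

The last argument also applies to random bids. So lotteries over bids within a tier never help, and only lotteries over tiers need to be excluded.

**Lemma 2.** *A value maximizer with $v\neq0$ has a unique optimal message. It consists of a tier $r$ and bids $\mu v$, where $\mu\ge\alpha$, $g'(r)$ is finite, and $C_\mu=rV_\mu$. Furthermore,*
$$\sum_j\mathbb E[(\alpha v_j-\tau_j)^+]\ \le\ \frac{\alpha\,g(r)}{g(r)+r|g'(r)|}\,V_\mu.\tag{7}$$

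*Proof.* By Lemma 1, the best value in tier $r$ is $g(r)V_{\mu(r)}$. This is continuous in $r$ and positive at $r_0$. Hence an optimal tier $r$ exists, and $g(r)>0$. Let $\mu=\mu(r)$.

Take another tier $r'$, and let $\mu'=\mu(r')$. Applying (6) with multiplier $\mu'$ gives $V_{\mu'}(\mu'-r')\ge V_\mu(\mu'-r)$. Optimality gives $g(r)V_\mu\ge g(r')V_{\mu'}$. Together these yield $g(r)(\mu'-r')\ge g(r')(\mu'-r)$, that is,
$$\big(g(r)-g(r')\big)(\mu'-r)\ge g(r)(r'-r).$$
If $r<\alpha$, letting $r'\downarrow r$ gives $|g'(r)|(\mu-r)\ge g(r)$. In particular, $r\ne r_0$. We may therefore always let $r'\uparrow r$, which gives $|g'(r)|(\mu-r)\le g(r)$. Thus $g'(r)$ is finite, and
$$\mu\le h(r):=r+\frac{g(r)}{|g'(r)|},\qquad\text{with equality if }r<\alpha.\tag{8}$$

The number $h(r)$ is the zero of the tangent to $g$ at $r$. Since $g$ is concave and nonnegative, $h$ is nonincreasing and $h\ge\alpha$. If $r<\alpha$, then $\mu=h(r)\ge\alpha$. If $r=\alpha$, then $\mu>r=\alpha$.

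If two tiers $r<r'$ were both optimal, we would have $\mu(r')\le h(r')\le h(r)=\mu(r)$, contradicting Lemma 1. So the optimal message is unique.

Finally, $\mu\ge\alpha$, (6) and (8) give
$$\sum_j\mathbb E[(\alpha v_j-\tau_j)^+]\le\alpha\sum_j\mathbb E[(v_j-\tau_j/\mu)^+]=\alpha V_\mu\Big(1-\frac r\mu\Big)\le\alpha V_\mu\Big(1-\frac r{h(r)}\Big).$$
The last expression is the right side of (7). ∎

### 4.2 Putting Everything Together

*Proof of the bound in Theorem 2.* In (4), $\kappa$ decreases from $e$ to $1$ as $r$ increases from $1/e$ to $\alpha$. Implicit differentiation gives, for $r<\alpha$,
$$|g'(r)|=\frac{\kappa(1-\ln\kappa)}{\kappa-1},\qquad g(r)+r|g'(r)|=\frac{\alpha\kappa}{\kappa-1},$$
with $g'\le0$. The first expression vanishes at $r_0$ and increases to $\infty$ with $r$. So $g$ is a menu, and Lemma 2 shows that tier $\alpha$ is never chosen by a type with $v\ne0$.

The right side of (7) is $(\kappa-1)rV_\mu=g(r)V_\mu-C_\mu$. Thus her expected value is at least $C_\mu+\sum_j\mathbb E[(\alpha v_j-\tau_j)^+]$. A type with $v=0$ satisfies the corresponding inequality too, since her constraint forces $C=0$. Averaging over types and summing over bidders,
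$$\mathsf W\ge\sum_j\mathbb E\Big[\sum_i\tau_{i,j}\mathbf 1[\tau_{i,j}<b_{i,j}]+\sum_i(\alpha v_{i,j}-\tau_{i,j})^+\Big].$$

The bracket is always nonnegative. Consider a regular auction $j$, and let $i^*$ have the highest value $v^*$, which we may assume is positive. By Lemma 2, $b_{i^*,j}\ge\alpha v^*$. Almost surely the highest perturbed bid is unique.

If it belongs to $i^*$, the bracket is at least $\tau_{i^*,j}+(\alpha v^*-\tau_{i^*,j})^+\ge\alpha v^*$. Otherwise, the winner's threshold is at least $\xi_{i^*,j}b_{i^*,j}\ge(1-\varepsilon)\alpha v^*$. An auction is regular with probability $1-\varepsilon$, and the bound follows. ∎

### 4.3 Improved Efficiency with Many Slots

Under the multi-slot rule, a slot that one bidder gives up goes to another. This allows a stronger menu.

*Proof of the bound in Theorem 3.* For (5), we have $g(1-\alpha)=1$ and
$$g'(r)=1-\frac\alpha{1-r}-\alpha\ln\frac{\alpha r}{(1-\alpha)(1-r)},\qquad g(r)-rg'(r)=\frac\alpha{1-r}.$$
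The derivative vanishes at $1-\alpha$ and is strictly decreasing. Also $g(\alpha)=2\alpha\big(1-\alpha\ln\frac\alpha{1-\alpha}\big)$. This equals $0$ for $\alpha=\alpha_{\rm full}$, and equals $\alpha$ for $\alpha=\alpha_{\rm mix}$. So $g$ is a menu in both cases.

We claim that every message used in equilibrium satisfies
$$g(r)V-g(r)C\ \ge\ \sum_j\mathbb E[(\alpha v_j-\tau_j)^+].\tag{9}$$
For a value maximizer with $v\ne0$, the right side of (7) is $g(r)(1-r)V_\mu=g(r)(V_\mu-C_\mu)$, which gives (9). If $v=0$, her constraint forces $g(r)C=0$.

For a utility maximizer, the left side of (9) is at least her utility, because $r<1$. She could choose tier $\alpha$ and bid $\alpha v$. Since $g(\alpha)=\alpha$ in the mixed case, (6) shows that her utility would then equal the right side of (9).

The quantity $g(r)C$ is the expected sum of the thresholds of the slots that she receives. Hence $\mathsf W\ge\sum_j\mathbb E[Y_j]$, where
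$$Y_j=\sum_{i\text{ served in }j}\tau_{i,j}+\sum_i(\alpha v_{i,j}-\tau_{i,j})^+\ \ge\ 0.$$

Fix a regular auction $j$, and condition on everything except $K$. Let $B_1\ge B_2\ge\cdots$ be the perturbed bids of the bidders whose coins succeed. Let $a_\ell$ be $(1-\varepsilon)\alpha$ times the $\ell$-th highest value, and let $k'=k-d+1$.

If $B_{K+1}>0$, then almost surely $K\ge k'$ bidders are served, each with threshold at least $B_{K+1}$. So the first sum in $Y_j$ is at least $k'B_{K+1}$. Every threshold is at most $B_K/(1-\varepsilon)$, so the bidder with the $\ell$-th highest value contributes at least $(a_\ell-B_K)^+$ to the second sum. Therefore
$$Y_j\ge\sum_{\ell\le k'}\Big(a_\ell-\min\{a_\ell,B_K\}+\min\{a_\ell,B_{K+1}\}\Big).$$

As $K$ ranges over its $d$ values, the differences $\min\{a_\ell,B_K\}-\min\{a_\ell,B_{K+1}\}$ telescope to at most $a_\ell$. Thus
$$\mathbb E_K[Y_j]\ge\Big(1-\frac1d\Big)\sum_{\ell\le k'}a_\ell\ge\Big(1-\frac1d\Big)\frac{k'}k\sum_{\ell\le k}a_\ell\ge\Big(1-\frac1{\sqrt k}\Big)^2\sum_{\ell\le k}a_\ell.$$
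Multiplying by the probability $1-\varepsilon$ of a regular auction and summing over $j$ completes the proof. ∎

## 5 Upper Bounds for All Mechanisms

In this section all bidders are value maximizers with independent types, and the mechanism may depend on the prior. By independence, given a bidder's signal, the expected allocation and payment from a message do not depend on her type. One type can therefore obtain another's outcome by copying it. Every argument below conditions on the bidder's signal and then averages over it.

**Theorem 4.** *For every $k$ there is an instance in which every equilibrium of every mechanism, with or without lotteries, satisfies $\mathsf W\le\frac{15}{16}\mathsf{OPT}$.*

*Proof.* There are two auctions. Each of $k$ *rivals* has values $(0,10)$. Each of $k$ further bidders has values $(20,5)$ with probability $2/7$, and $(8,12)$ with probability $5/7$. The optimum is $k\big(\frac27\cdot30+\frac57\cdot20\big)=\frac{160}7k$.

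The rivals can receive only the slots of auction 2 that the others leave. So the welfare is at most the sum, over the $k$ further bidders, of the bidder's value plus $10$ times the probability that she does not win auction 2.

Fix such a bidder. Let $(x,y)$ be her winning probabilities under a message used by type $(8,12)$, and $(x',y')$ under one used by type $(20,5)$. With lotteries, treat each type's whole distribution as one message. We claim that
$$5y'\ge20x+5y-20.$$
This is trivial if the right side is nonpositive. Otherwise, the first message costs at most $8x+12y\le20<20x+5y$. It is then feasible for type $(20,5)$, and so $20+5y'\ge20x'+5y'\ge20x+5y$.

Relative to the optimum, type $(20,5)$ loses at least $5y'$, and type $(8,12)$ loses $8(1-x)+2(1-y)$. The expected loss per bidder is at least
$$\tfrac27(20x+5y-20)+\tfrac57\big(8(1-x)+2(1-y)\big)=\tfrac{10}7.$$
This is $1/16$ of her share of the optimum. ∎

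Let $\Gamma\approx3.1462$ be the solution greater than $1$ of $\Gamma-\ln\Gamma=2$. Then $1-1/\Gamma\approx0.6822$.

**Theorem 5.** *Let $\delta>0$, and consider equilibria with lotteries.*

*(a) For every sufficiently large $k$, there is an instance in which every equilibrium of every mechanism satisfies $\mathsf W\le(1-1/\Gamma+\delta)\mathsf{OPT}$.*

*(b) For $k=1$, there is an instance, symmetric among the bidders, in which every symmetric equilibrium of every symmetric mechanism without signals satisfies $\mathsf W\le(1/2+\delta)\mathsf{OPT}$.*

In (b), symmetry means invariance under permuting the bidders together with their own auctions in the construction below.

**The instances.** Fix $\eta\in(0,1/2)$, and let $L=\lceil\eta^{-2}\rceil$. There is a common auction $0$, and an auction $i$ for each bidder $i$. Every bidder has the same distribution over two families of types.

- A *direct* type has some value $z\ge1$ in auction $0$, and no other value.
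- *Slack* type $\ell\in[L]$ of bidder $i$ has value $w_\ell$ in auction $i$, value $\eta$ in auction $0$, and no other value. Here $w_{\ell-1}=\eta w_\ell$. This type has probability $\omega/(Lw_\ell)$, for a parameter $\omega$.

We choose $w_1$ so that the probabilities sum to one. Below, both $\omega$ and the total probability of the direct types are $O(1/n)$. Hence $w_L=O(1/n)$, and we take $n$ so large that $w_L\le\eta^3$.

Fix a bidder. Let $x_\ell$ and $y_\ell$ be the probabilities that slack type $\ell$ wins her own auction and auction $0$, respectively. Set
$$\bar x=\frac1L\sum_\ell x_\ell,\qquad\bar y=\frac1L\sum_\ell\frac{y_\ell}{w_\ell}.$$
Her slack types contribute $\omega(\bar x+\eta\bar y)$ to the welfare. They use $\omega\bar y$ slots of auction $0$ in expectation.

**Lemma 3.** *If one of her direct types, with value $z$, wins auction $0$ with probability $f\ge\eta$, then $\bar y\ge\bar x/z-5\eta$.*

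*Proof.* For $\ell\ge2$, let slack type $\ell$ copy the direct type with probability $\lambda$, and copy slack type $\ell-1$ otherwise. Choose $\lambda\in[0,1)$ so that
$$\lambda zf=(1-\lambda)(1-\eta)x_{\ell-1}w_\ell.$$
Then $\lambda\le w_L/\eta\le\eta^2$.

Copying type $\ell-1$ gives her value that exceeds her payment by at least $x_{\ell-1}(w_\ell-w_{\ell-1})=(1-\eta)x_{\ell-1}w_\ell$. Copying the direct type costs at most $zf$. So the lottery meets her ROI constraint.

Its value is at least $(1-\lambda)x_{\ell-1}w_\ell+\lambda\eta f$, and this cannot exceed her equilibrium value. Dividing by $w_\ell$,
$$x_\ell+\eta\frac{y_\ell}{w_\ell}\ \ge\ (1-\lambda)x_{\ell-1}\Big(1+\frac{\eta(1-\eta)}z\Big)\ \ge\ x_{\ell-1}+\frac{\eta x_{\ell-1}}z-3\eta^2.$$
Sum over $\ell=2,\dots,L$ and divide by $\eta L$. This gives
$$\bar y\ge\frac{\bar x}z-\frac1L-\frac1{\eta L}-3\eta\ge\frac{\bar x}z-5\eta.\qquad∎$$

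*Proof of Theorem 5(a).* Let $c=1-1/\Gamma$ and fix an integer $N$. For $h\in[N]$, define
$$z_h=\frac Nh,\qquad\nu_h=\frac c{N(z_h-c)},\qquad S=\sum_h\nu_h,\qquad Z=\sum_h\nu_hz_h.$$
Set $\omega=k/(nS)$, and give the direct type with value $z_h$ probability $\omega\nu_h$.

The number $X$ of bidders with a direct type is binomial with mean $k$, so $\mathbb E[\min\{X,k\}]\ge k-\sqrt k$. Given $X$, their values are independent with mean $Z/S$. Adding the own auctions of the slack types,
$$\mathsf{OPT}\ge\frac kS\Big(1+\big(1-1/\sqrt k\big)Z\Big).$$

Now fix a bidder, and let $f_h$ be the probability that her direct type $h$ wins auction $0$. Her expected value, minus $c$ times her probability of winning auction $0$, equals
$$\omega\Big(\frac cN\sum_hf_h+\bar x-(c-\eta)\bar y\Big).\tag{10}$$
Let $t=h/N$ for the largest $h$ with $f_h\ge\eta$, or $t=0$ if there is none. Then $\frac cN\sum_hf_h\le ct+\eta$. Lemma 3 gives $\bar y\ge t\bar x-5\eta$, which is trivial when $t=0$. Hence
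$$\bar x-(c-\eta)\bar y\le\bar x(1-ct)+6\eta\le1-ct+6\eta.$$
So (10) is at most $\omega(1+7\eta)$. Auction $0$ has $k$ slots, and therefore
$$\mathsf W\le ck+n\omega(1+7\eta)=\frac kS\,(cS+1+7\eta).$$

As $N\to\infty$,
$$S\to\int_0^1\frac{ct}{1-ct}\,dt=\frac{\ln\Gamma}c-1,\qquad Z\to\int_0^1\frac c{1-ct}\,dt=\ln\Gamma.$$
For large $N$, small $\eta$ and large $k$, our bound on $\mathsf W/\mathsf{OPT}$ is thus within $\delta$ of
$$\frac{1+\ln\Gamma-c}{1+\ln\Gamma}=1-\frac c{\Gamma-1}=1-\frac1\Gamma.\qquad∎$$

*Proof of Theorem 5(b).* Let $\omega=1/n$. Use one direct type, with value $1$ and probability $H/n$, for a constant $H$. Then $\mathsf{OPT}\ge2-e^{-H}$. By symmetry, all bidders have the same $f$, $\bar x$ and $\bar y$. We have $\mathsf W=\bar x+\eta\bar y+Hf$, and the supply of auction $0$ gives $\bar y+Hf\le1$.

If $f<\eta$, then $\mathsf W\le1+\eta+H\eta$. Otherwise, Lemma 3 gives $\bar x\le\bar y+5\eta$, and so $\mathsf W\le1+6\eta$. Taking $H$ large and then $\eta$ small proves the claim. ∎

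## A Existence of Equilibria in Tiered Auctions

We prove the existence statements of Theorems 2 and 3. We use the Kakutani–Fan–Glicksberg theorem (Glicksberg, 1952). It states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point, provided it has a closed graph and nonempty convex values.

There are finitely many types. Types with $v=0$ choose tier $r_0$ and bid zero, which is optimal. Choose $M>1$ so large that, for every other type, the offers alone make $C_M>\sum_jv_j$. Then $\mu(r)\in[r_0,M]$ for every tier $r$, whatever the others do.

Let each remaining value-maximizing type choose a point $(r,\mu)\in[r_0,\alpha]\times[r_0,M]$ and bid $\mu v$. Let each remaining utility-maximizing type choose a probability measure on $[r_0,\alpha]$, draw her tier $r$ from it, and bid $rv$. By (6), these bids are optimal for her in tier $r$. With the weak topology on measures, the set of profiles is compact and convex.

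A type's $V_\mu$ and $C_\mu$ are jointly continuous in $\mu$ and the profile. Indeed, given the coins and the other random draws, her thresholds are continuous in the others' multipliers. They equal a given positive bid with probability zero, and the coin probabilities are continuous in the tiers. Dominated convergence gives continuity at deterministic profiles, and integrating gives it for measures.

It follows that $\mu(r)$, being the unique root of a continuous equation in a compact interval, is continuous in $r$ and the profile. By Lemma 2, a value maximizer's best response among all messages is unique. It lies in her box and, as the unique maximizer of a continuous function, depends continuously on the profile.

A utility maximizer's best responses are the measures supported on the maximizers of the continuous function $g(r)(V_r-C_r/r)$. They form a nonempty convex set, and the correspondence has a closed graph.

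A fixed point is an equilibrium without lotteries. If there are no utility maximizers, it is pure. ∎
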